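\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\hG{{\hat G}}\def\hH{{\hat H}}\def\hL{{\hat L}}\def\hT{{\hat T}}\def\hB{{\hat B}}
\def\hnu{{\hat\nu}}\def\halpha{{\hat\alpha}}
\def\CC{{\mathbb C}}\def\ZZ{{\mathbb Z}}\def\NN{{\mathbb N}}\def\PP{{\mathbb P}}
\def\Sp{{\rm Sp}}\def\GL{{\rm GL}}\def\SL{{\rm SL}}\def\Spin{{\rm Spin}}
\def\g{{\mathfrak g}}\def\s{{\mathfrak s}}\def\Lag{{\mathfrak L}}
\def\Mi{{\mathcal M}}\def\Li{{\mathcal L}}\def\Ni{{\mathcal N}}
\def\Qi{{\mathcal Q}}\def\Si{{\mathcal S}}\def\Ui{{\mathcal U}}\def\Vi{{\mathcal V}}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}
\title{The PRV conjecture for subgroups of maximal rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G\subset\hG$ be complex connected reductive groups with $\hG/G$ spherical of minimal rank. Montagard, Pasquier and Ressayre found $G$-submodules of irreducible $\hG$-modules along segments and boxes directed by simple roots. We show that the branching rule of any connected reductive subgroup of maximal rank of $G$ produces such submodules, with no dominance or simplicity assumption. The only restriction concerns short roots in tensor products, and it cannot be dropped. In particular, if $G$ is simply laced, every tensor product component for a subgroup of maximal rank gives one for $G$. The PRV conjecture is the case of the maximal torus. For standard Levi subgroups and dominant weights we obtain an inequality between multiplicities, in all types.
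\end{abstract}

\textbf{Mathematics Subject Classification} 22E46 17B10 17B69 14L24\\

\textbf{Keywords} Branching rules, PRV conjecture, Spherical subgroups of minimal rank, Vertex operators, Quiver varieties.

\section{Introduction}

Let $G$ be a complex connected reductive group with maximal torus $T$. For a character $\lambda\in X(T)$, \emph{dominant or not}, we write $V_G(\lambda)$ for the irreducible $G$-module having $\lambda$ as an extremal weight. We write $V\subset V'$ when $V$ is isomorphic to a submodule of $V'$. The following statement was proved by Kumar \cite{Ku} and Mathieu \cite{Ma}.

\bigskip
\noindent{\it The PRV conjecture.}
For all $\lambda,\mu\in X(T)$, one has $V_G(\lambda+\mu)\subset V_G(\lambda)\otimes V_G(\mu)$.

\bigskip
In other words, the tensor product rule of $T$ gives components for $G$. We ask whether $T$ can be replaced by a larger subgroup.

\bigskip
We work in the setting of \cite{MPR1,MPR2}: $G$ is a subgroup of a connected reductive group $\hG$, and $\hG/G$ is spherical of minimal rank. The centralizer $\hT$ of $T$ in $\hG$ is then a maximal torus. Let $\rho:X(\hT)\to X(T)$ be the restriction map. By Ressayre's classification \cite{Re}, up to centers and isogenies, $(G,\hG)$ is a product of pairs $(K,K)$, of \emph{diagonal} pairs $(K,K\times K)$ with $K$ simple, and of the pairs
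\begin{equation}\label{eq:list}
(\Sp_{2n},\SL_{2n}),\quad(\Spin_{2n-1},\Spin_{2n}),\quad(G_2,\Spin_7),\quad(F_4,E_6).
\end{equation}
Montagard, Pasquier and Ressayre proved in \cite{MPR1} that $V_G(\rho(\hnu))\subset V_\hG(\hnu)$ for every $\hnu\in X(\hT)$. In \cite{MPR2} they obtained further components: the \emph{dominant} weights on certain segments directed by a \emph{simple} root, and on boxes directed by pairwise orthogonal simple roots. For tensor products they also allow the roots to be simple with respect to one of the two other weights.

\bigskip
To state our result, let $S$ be any closed subgroup of $T$, and let $H$ and $\hH$ be the neutral components of its centralizers in $G$ and $\hG$. By the Borel--de Siebenthal theorem, every connected reductive subgroup of $G$ containing $T$ is such an $H$. Call a root of $G$ \emph{critical} if it is a short root of a non simply laced group $K$ occurring in a diagonal pair. Thus there is no critical root if $G$ is simply laced, or if $\hG$ is simple.

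\begin{theo}\label{th:main}
Assume that no root of $H$ is critical. Then, for all $\nu\in X(T)$ and $\hnu\in X(\hT)$,
$$V_H(\nu)\subset V_\hH(\hnu)\quad\Longrightarrow\quad V_G(\nu)\subset V_\hG(\hnu).$$
\end{theo}

For $S=T$ this is the theorem of \cite{MPR1}. For $S=\ker\alpha$, the Clebsch--Gordan rule gives the segments of \cite{MPR2}, now in the direction of any non critical root and without leaving out their non dominant points.

\begin{coro}\label{cor:seg}
Let $\alpha$ be a non critical root of $G$ which is the restriction of two roots $\halpha_1\neq\halpha_2$ of $\hG$. If $\hnu\in X(\hT)$ and $k\in\ZZ$ satisfy $0\leq k\leq\langle\hnu,\halpha_j^\vee\rangle$ for $j=1,2$, then $V_G(\rho(\hnu)-k\alpha)\subset V_\hG(\hnu)$.
\end{coro}

For dominant $\nu$ and standard Levi subgroups, critical roots are harmless and multiplicities can be compared. We denote by $[V':V]$ the multiplicity of $V$ in $V'$.

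\begin{theo}\label{th:mult}
Let $L$ be a standard Levi subgroup of $G$, and let $\hL$ be the centralizer in $\hG$ of the connected center of $L$. For every dominant weight $\nu$ of $G$ and every $\hnu\in X(\hT)$,
$$[V_\hG(\hnu):V_G(\nu)]\ \geq\ [V_\hL(\hnu):V_L(\nu)].$$
\end{theo}

The segments and boxes of \cite[Theorems 1 and 3]{MPR2} are the case where the simple roots of $L$ are pairwise orthogonal.

\bigskip
For tensor products and Levi subgroups, Theorem~\ref{th:main} is an instance of the problem of transfer of invariants discussed by Belkale and Kiers in the appendix of \cite{Ki}. Its conclusion is easy to obtain after dilating the weights (Lemma~\ref{lem:asym}), so it holds whenever a saturation theorem is available. For tensor products this is the case in type $A$ \cite{KT} and, by the recent preprint \cite{OA}, in type $D$. It is also the case for the last three pairs in \eqref{eq:list}, and for the first one when $n\leq5$ \cite{PR}. To our knowledge, the new cases are tensor products for $E_6$, $E_7$ and $E_8$, tensor products for the non simply laced groups (outside rank two, where the whole semigroup is described in \cite{KM}), and $(\Sp_{2n},\SL_{2n})$ for $n\geq6$. Our proof is uniform in the simply laced types and does not use \cite{OA}. It does not prove the saturation conjecture in type $E$.

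The main step is to show that a product of two vertex operators detects \emph{every} component of a simply laced tensor product. Its relevant coefficient turns out to be the degree of a projective variety, hence positive. The tools are the Frenkel--Kac construction \cite{FK,DL} and Nakajima's Hecke correspondences \cite{Na2,Sa}. Viewing cycles on quiver moduli as vectors of a lattice vertex algebra is an idea found in Joyce's work \cite{Jo}. We also recall, without being able to give a reference, that Feng Xu proposed a non-vanishing statement of this kind, and we claim no priority for the idea of using vertex operators here. The proof of Theorem~\ref{th:mult} keeps the scheme of \cite{MPR1,MPR2} and replaces their multiplicity one argument by a norm estimate. Related descriptions of multiplicity spaces are in \cite{FR,GRV}.

\bigskip
Theorem~\ref{th:main} is proved in Section~\ref{sec:proof} and Theorem~\ref{th:mult} in Section~\ref{sec:mult}. In Section~\ref{sec:sharp} we decide for which subgroups with critical roots the conclusion of Theorem~\ref{th:main} survives; only $\Spin_9\subset F_4$ is left open. In particular, Corollary~\ref{cor:seg} fails for every critical root.

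\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

\subsection{A reduction}

By the classification, the center of $\g$ is central in $\hat\g$, and the derived algebras form a direct sum of the pairs listed above. The Lie algebras of $H$ and $\hH$ split accordingly. Each side of the implication in Theorem~\ref{th:main} holds if and only if it holds for every summand and $\nu=\rho(\hnu)$ on the center of $\g$. So we may treat one pair at a time, and the pair $(K,K)$ is trivial.

The pairs \eqref{eq:list} are treated in Sections~\ref{sec:symp} and~\ref{sec:other}. For diagonal pairs, say that $H$ \emph{transfers} to $G$ if, for all $\lambda,\mu,\nu\in X(T)$,
$$V_H(\nu)\subset V_H(\lambda)\otimes V_H(\mu)\quad\Longrightarrow\quad V_G(\nu)\subset V_G(\lambda)\otimes V_G(\mu).$$
This relation is transitive and compatible with products. We must prove the following, where all roots of a simply laced group count as long.

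\begin{theo}\label{th:tech}
Let $G$ be simple and let $H\supset T$ be a connected reductive subgroup whose roots are long. Then $H$ transfers to $G$.
\end{theo}

\subsection{Proof of Theorem~\ref{th:tech}}

\subsubsection{Preliminaries}

Let $\tilde\g$ be a simply laced simple Lie algebra with weight lattice $\tilde P$. We normalize the scalar product by $(\alpha,\alpha)=2$ for roots. Let $\mathcal F$ be the symmetric algebra on symbols $\gamma(-n)$, $n\geq1$, linear in $\gamma\in\tilde P\otimes\CC$. Let $\gamma(n)$ be the derivation of $\mathcal F$ sending $\delta(-n)$ to $n(\gamma,\delta)$ and $\delta(-m)$ to $0$ for $m\neq n$. Set
$$\Vi=\bigoplus_{\gamma\in\tilde P}\mathcal F e^\gamma,\qquad \deg\gamma(-n)=n,\qquad\deg e^\gamma=(\gamma,\gamma)/2,$$
$$E^-(\gamma,z)=\exp\sum_{n\geq1}\frac{\gamma(-n)}nz^n,\qquad E^+(\gamma,z)=\exp\sum_{n\geq1}\frac{-\gamma(n)}nz^{-n}.$$
These series satisfy
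\begin{equation}\label{eq:comm}
E^+(\gamma,z)E^-(\delta,y)=(1-y/z)^{(\gamma,\delta)}E^-(\delta,y)E^+(\gamma,z).
\end{equation}
For suitable non-zero constants $\epsilon(\gamma,\delta)$, whose values will not matter, the operators
$$Y(e^\gamma,z)(fe^\delta)=\epsilon(\gamma,\delta)\,z^{(\gamma,\delta)}\big(E^-(\gamma,z)E^+(\gamma,z)f\big)e^{\gamma+\delta}$$
have the following properties (\cite{FK} and \cite[Chapter 12]{DL}).
\begin{itemize}
\item[(V1)] $\tilde\g$ acts on $\Vi$ preserving degrees, and $\mathcal Fe^\gamma$ is the weight space of weight $\gamma$. For a root $\alpha$, a root vector $X_\alpha$ acts by the coefficient of $z^{-1}$ in $Y(e^\alpha,z)$.
\item[(V2)] There are $\tilde\g$-equivariant maps $\Theta_r:\Vi\otimes\Vi\to\Vi$, with values in degree $r$, such that $Y(e^\gamma,z)b=\sum_r\Theta_r(e^\gamma\otimes b)z^{r-\deg e^\gamma-\deg b}$ for homogeneous $b$.
\end{itemize}
The maps $\Theta_r$ are the coefficients of the intertwining operators, and (V2) is their commutation rule with zero modes. For degree reasons,
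\begin{equation}\label{eq:ext}
X_\alpha e^\gamma=0\quad\text{whenever }(\alpha,\gamma)\geq0.
\end{equation}
Hence $e^\gamma$ generates the irreducible module with extremal weight $\gamma$.

Let $(\beta_i)_{i\in I}$ be the simple roots of a closed subsystem of the roots of $\tilde\g$, and let $\s$ be the corresponding semisimple subalgebra. Write $\gamma_i=(\gamma,\beta_i)$ for $\gamma\in\tilde P$, and $\beta_v=\sum v_i\beta_i$ for $v\in\NN^I$.

\begin{prop}\label{prop:key}
Let $\lambda,\mu\in\tilde P$ and $\nu=\lambda+\mu-\beta_v$ be dominant for $\s$, and assume $V_\s(\nu)\subset V_\s(\lambda)\otimes V_\s(\mu)$. Then there is $u\in\Ui(\s)e^\lambda$ such that $\Theta_{(\nu,\nu)/2}(e^\mu\otimes u)=e^\nu$.
\end{prop}

We construct $u$ in Section~\ref{sec:vector} and compute its image in Section~\ref{sec:pos}.

\subsubsection{Vectors attached to quiver varieties}\label{sec:vector}

Write $i\sim j$ if $(\beta_i,\beta_j)=-1$, and choose signs $s_{ij}=-s_{ji}$. A module over the preprojective algebra $\Pi$ is a space $M=\bigoplus_{i\in I}M_i$ with maps $x_{ij}:M_j\to M_i$ for $i\sim j$, such that $\sum_{j\sim i}s_{ij}x_{ij}x_{ji}=0$ for all $i$. The algebra $\Pi$ is finite dimensional, and its modules are nilpotent. Put
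$$\varepsilon_i(M)=\dim\Big(M_i\big/\sum_{j\sim i}x_{ij}M_j\Big).$$
A \emph{framing} of $M$ is a family of linear maps $\pi_i:M_i\to\CC^{\lambda_i}$ such that $\bigoplus\ker\pi_i$ contains no non-zero submodule. Framed modules of dimension vector $v$ are parametrized by Nakajima's projective Lagrangian variety $\Lag(v)$, which carries tautological bundles $\Mi_i$. For an irreducible component $Z$, let $\varepsilon_i(Z)$ be the generic value of $\varepsilon_i$, which is its minimum on $Z$. We use two facts.
\begin{itemize}
\item[(Q1)] $\Lag(v)$ is empty or of pure dimension $d(v)=(\lambda,\beta_v)-(\beta_v,\beta_v)/2$ \cite[\S5]{Na1}.
\item[(Q2)] The components of $\Lag(v)$ are in bijection with the elements of weight $\lambda-\beta_v$ in the crystal of $V_\s(\lambda)$, compatibly with the functions $\varepsilon_i$ \cite{Sa}.
\end{itemize}
Let $y_{ja}$ be the Chern roots of $\Mi_j^*$. For a cycle $\zeta$ on $\Lag(v)$, define
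$$u(\zeta)=\Big(\int_\zeta\mathcal C\Big)e^{\lambda-\beta_v}\in\Vi,\qquad\text{where}\quad\mathcal C=\prod_{j,a}E^-(-\beta_j,y_{ja}).$$
Here $\mathcal C$ is symmetric in the roots of each bundle, so it is a polynomial in Chern classes with coefficients in $\mathcal F$.

\begin{lemma}\label{lem:cycle}
For every component $Z$ of $\Lag(v)$, one has $u(Z)\in\Ui(\s)e^\lambda$.
\end{lemma}

\begin{proof}
We use induction on $\sum v_j$. If $v=0$ then $u(Z)=e^\lambda$. Otherwise, by nilpotency, $k=\varepsilon_i(Z)>0$ for some $i$. For fixed $v$ and $i$ we use descending induction on $k$. Let $\bar v$ be obtained from $v$ by subtracting $k$ from $v_i$. From now on $\Mi_j$, $y_{ja}$ and $\mathcal C$ refer to $\Lag(\bar v)$.

\emph{The correspondence.} On $\Lag(\bar v)$ consider the complex
$$\Mi_i\xrightarrow{\ \iota\ }\CC^{\lambda_i}\oplus\bigoplus_{j\sim i}\Mi_j\xrightarrow{\ \tau\ }\Mi_i,\qquad\iota=(\pi_i,(x_{ji})_j),\quad\tau=\sum_js_{ij}x_{ij}.$$
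By the framing condition, $\iota$ is injective on every fiber. So its cokernel $\Qi$ is a vector bundle, of rank $\bar v_i+\eta$ where $\eta=(\lambda-\beta_{\bar v},\beta_i)$. Let $p:{\rm Gr}\to\Lag(\bar v)$ be the bundle of $k$-dimensional subspaces of $\Qi$, with tautological subbundle $\Si$. Let $\mathfrak P\subset{\rm Gr}$ be the zero scheme of the section of $\Si^*\otimes\Mi_i$ induced by $\tau$.

A point of $\mathfrak P$ over $\bar M$ defines a framed module $M\supset\bar M$. For $j\neq i$ put $M_j=\bar M_j$. Let $M_i$ be the preimage of the fiber of $\Si$ in $\CC^{\lambda_i}\oplus\bigoplus_{j\sim i}\bar M_j$, the maps out of $M_i$ being the projections. This gives a morphism $q:\mathfrak P\to\Lag(v)$, whose fiber over $M$ is the set of submodules of dimension vector $\bar v$. Moreover $\varepsilon_i(M)=\varepsilon_i(\bar M)+k$.

Over the open set $\{\varepsilon_i=0\}$ of $\Lag(\bar v)$, the map $\tau$ is surjective. There $\mathfrak P$ is cut out transversally, and it is a Grassmann bundle of relative dimension $k(\eta-k)=d(v)-d(\bar v)$. The map $q$ sends this part of $\mathfrak P$ bijectively onto $\{\varepsilon_i=k\}$. By (Q1), there is therefore a component $\bar Z$ of $\Lag(\bar v)$, with $\varepsilon_i(\bar Z)=0$, such that the part lying over $\bar Z$ maps birationally to $Z$.

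The localized top Chern class of our section over $\bar Z$ \cite[\S14.1]{Fu} is represented by a cycle $\zeta$ of dimension $d(v)$ on $\mathfrak P\cap p^{-1}(\bar Z)$. Over $\{\varepsilon_i=0\}$ it is the fundamental cycle. Hence
\begin{equation}\label{eq:tri}
q_*\zeta=[Z]+\sum_{\varepsilon_i(Z')>k}n_{Z'}[Z'],\qquad n_{Z'}\in\ZZ,
\end{equation}
where the $Z'$ are components of $\Lag(v)$.

\emph{The computation.} Put $m_j(t)=\prod_a(t-y_{ja})$, and let $t_1,\dots,t_k$ be the Chern roots of $\Si^*$. The top Chern class of $\Si^*\otimes\Mi_i$ is $\prod_am_i(t_a)$. The monic polynomial whose roots are the Chern roots of $\Qi^*$ is $Q(t)=t^{\lambda_i}m_i(t)^{-1}\prod_{j\sim i}m_j(t)$. For a symmetric polynomial $F$, the Gysin formula for a Grassmann bundle reads
$$p_*F(t_1,\dots,t_k)=\frac1{k!}\,[t_1^{-1}\cdots t_k^{-1}]\ \frac{F(t_1,\dots,t_k)\prod_{a\neq b}(t_a-t_b)}{\prod_aQ(t_a)}.$$
On the right the $t_a$ are variables, $1/Q(t)$ is expanded in powers of $1/t$, and the bracket extracts a coefficient. (Summing residues gives the usual formula, a sum over $k$-subsets of the roots of $Q$.) The pullback by $q$ of the $i$-th tautological bundle is an extension of $\Si$ by $\Mi_i$, and the other bundles are unchanged. With
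$$R(t)=\frac{m_i(t)}{Q(t)}=t^{-\lambda_i}\prod_{j\in I}m_j(t)^{(\beta_i,\beta_j)},$$
we get
\begin{equation}\label{eq:res}
u(q_*\zeta)=\frac{\pm1}{k!}\Big(\int_{\bar Z}[t_1^{-1}\cdots t_k^{-1}]\prod_{a<b}(t_a-t_b)^2\prod_aR(t_a)E^-(-\beta_i,t_a)\cdot\mathcal C\Big)e^{\lambda-\beta_v}.
\end{equation}

Now apply $Y(e^{-\beta_i},t_1),\dots,Y(e^{-\beta_i},t_k)$ successively to $\mathcal Ce^{\lambda-\beta_{\bar v}}$. By \eqref{eq:comm}, the $b$-th operator shifts the weight by $-\beta_i$ and multiplies by a non-zero constant times
$$R(t_b)\,E^-(-\beta_i,t_b)\prod_{a<b}(t_b-t_a)^2.$$
By (V1), the right side of \eqref{eq:res} is thus a non-zero multiple of $X_{-\beta_i}^k\,u(\bar Z)$. The lemma follows from \eqref{eq:tri} and the two induction hypotheses.
\end{proof}

\subsubsection{Positivity}\label{sec:pos}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
By the crystal rule (Lemma~\ref{lem:crystal}) and (Q2), there is a component $Z$ of $\Lag(v)$ with $\varepsilon_j(Z)\leq\mu_j$ for all $j$. The vector $\Theta_{(\nu,\nu)/2}(e^\mu\otimes u(Z))$ has weight $\nu$ and degree $(\nu,\nu)/2$, so it equals $c\,e^\nu$ for some $c\in\CC$. By Lemma~\ref{lem:cycle} it suffices to show that $c\neq0$.

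To find $c$, set all the symbols $\gamma(-n)$ to zero in $Y(e^\mu,z)u(Z)$. By \eqref{eq:comm} the result is
$$\epsilon(\mu,\lambda-\beta_v)\,z^{(\mu,\lambda-\beta_v)}\int_Z\prod_{j,a}(1-y_{ja}/z)^{-\mu_j}\ e^\nu.$$
So $c$ is a non-zero multiple of $\int_Zs(\Ni)$, where $s(\Ni)=c(\Ni)^{-1}$ is the Segre class of $\Ni=\bigoplus_j\Mi_j^{\oplus\mu_j}$. If $v=0$ this integral is $1$. Otherwise $\Ni\neq0$, and the integral is the top self-intersection number of $\mathcal O(1)$ on the bundle of lines $\PP(\Ni_{|Z})$.

Let $J={\rm Hom}_{\CC^I}(\Pi,\bigoplus_i\CC^{\lambda_i})$. A framing embeds $M$ in the $\Pi$-module $J$, by $m\mapsto(a\mapsto\pi(am))$, and the image determines the framed module. So each $\Mi_j$ is a subbundle of the trivial bundle with fiber $J_j$. We obtain a morphism
$$\varphi:\PP(\Ni_{|Z})\longrightarrow\PP\Big(\bigoplus_jJ_j^{\oplus\mu_j}\Big),\qquad\varphi^*\mathcal O(1)=\mathcal O(1).$$
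A point of $\Ni$ is a module $M$ together with $\mu_j$ vectors of $M_j$ for each $j$. Since $\varepsilon_j(Z)\leq\mu_j$ and $M$ is nilpotent, these vectors generate $M$ at a general point of $\Ni_{|Z}$. Then $M$ is recovered from their images in $J$. Hence $\varphi$ is birational onto its image, and $\int_Zs(\Ni)$ is the degree of that image. It is positive.
\end{proof}

\subsubsection{Conclusion}

Assume $V_H(\nu)\subset V_H(\lambda)\otimes V_H(\mu)$. Acting on each weight by the Weyl group of $H$ changes none of the modules, so we may assume that the three weights are dominant for $H$. Let $(\beta_i)$ be the simple roots of $H$. Then $\nu=\lambda+\mu-\beta_v$ with $v\in\NN^I$.

\medskip
\emph{Types $A$, $D$, $E$.} Take $\tilde\g=\g$. The vectors $e^\mu$ and $e^\lambda$ generate $V_G(\mu)$ and $V_G(\lambda)$. By Proposition~\ref{prop:key}, the image of their tensor product under $\Theta_{(\nu,\nu)/2}$ contains $e^\nu$. So it contains $V_G(\nu)$, as required.

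\medskip
\emph{Types $B_n$, $F_4$, $G_2$.} Write $\g=\tilde\g^\sigma$, where $\sigma$ is a diagram automorphism of $\tilde\g$, of type $D_{n+1}$, $E_6$, $D_4$ respectively. Identify the real span of the weights of $\g$ with the $\sigma$-fixed subspace of $\tilde P\otimes\mathbb R$, and let $\mathfrak a$ be its orthogonal complement. Restriction of weights is the orthogonal projection, and it maps $\tilde P$ onto the weight lattice of $\g$. The long roots of $\g$ are the $\sigma$-fixed roots of $\tilde\g$, with the same root spaces. Hence the roots of $H$ form a closed subsystem for $\tilde\g$, and $\s\subset\g$.

Let $\Lambda$ be the projection of $\tilde P$ to $\mathfrak a$, and let $\Lambda_0=\tilde P\cap\mathfrak a$. Projecting the fundamental weights gives the following description.
\begin{itemize}
\item For $B_n$: $\Lambda=\ZZ a_1$ with $(a_1,a_1)=1/4$, and $\Lambda_0=2\Lambda$.
\item For $F_4$ and $G_2$: $\Lambda$ is spanned by $a_1,a_2,a_3$ with $(a_k,a_k)=1/3$ and $a_1+a_2+a_3=0$. For $F_4$, $\Lambda_0=2\Lambda$. For $G_2$, $\Lambda_0$ is spanned by the $a_k-a_l$ and has index $3$.
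\end{itemize}
Let $\Sigma$ consist of $0$ and the $\pm a_k$. Every class of $\Lambda/\Lambda_0$ meets $\Sigma$. Moreover, any two classes have representatives $a,b\in\Sigma$ with $a+b\in\Sigma$. This is clear if one class is zero or if they are opposite, and the remaining cases follow from $a_1+a_2+a_3=0$. So we can choose $a,b\in\Sigma$ such that $a+b\in\Sigma$ and
$$\tilde\lambda=\lambda+a,\qquad\tilde\mu=\mu+b,\qquad\tilde\nu=\nu+a+b=\tilde\lambda+\tilde\mu-\beta_v$$
belong to $\tilde P$.

Let $\gamma$ be a weight of $\g$ and let $a'\in\Sigma$ satisfy $\gamma+a'\in\tilde P$. We claim that $e^{\gamma+a'}$ generates $V_G(\gamma)$ under $\g$. Let $\alpha$ be a root of $\g$ with $(\gamma,\alpha)\geq0$, and let $\tilde\alpha$ be a root of $\tilde\g$ restricting to $\alpha$. Then $(\gamma+a',\tilde\alpha)\geq-\sqrt{2/3}$. Being an integer, this number is non-negative. By \eqref{eq:ext}, the root space $\g_\alpha$ kills $e^{\gamma+a'}$, which proves the claim.

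Apply Proposition~\ref{prop:key} to $\tilde\lambda,\tilde\mu,\tilde\nu$. Since $\s\subset\g$, the claim shows that $\Theta_{(\tilde\nu,\tilde\nu)/2}$ maps $V_G(\mu)\otimes V_G(\lambda)$ onto a $\g$-module containing $V_G(\nu)$.

\medskip
\emph{Type $C_n$.} Here $H$ is a product of groups $\SL_2$ and $\GL_1$. By the simply laced case, it transfers to $\SL_2^n$. By Lemma~\ref{lem:concat}(ii) below, $\SL_2^n$ transfers to $\Sp_{2n}$. This proves Theorem~\ref{th:tech}.\qed

\subsection{The symplectic group}\label{sec:symp}

Fix a large integer $m$. For a sequence of integers $\gamma$, let $\gamma'\in\NN^m$ be given by $\gamma'_k=\#\{i:|\gamma_i|\geq k\}$. Let $\gamma$ be a weight of $\Sp_{2n}$, or a weight of $\GL_{2n}$ with non-negative entries, and assume that all $|\gamma_i|\leq m$. Put $\gamma^\dagger=\gamma'-(n,\dots,n)$. Skew Howe duality \cite{Ho} states that
$$\textstyle\bigwedge(\CC^{2n}\otimes\CC^m)=\bigoplus_\nu V_{\Sp_{2n}}(\nu)\otimes V_{\Sp_{2m}}(\nu^\dagger)=\bigoplus_\hnu V_{\GL_{2n}}(\hnu)\otimes V_{\GL_m}(\hnu^\dagger).$$
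The sums run over partitions with parts at most $m$, and $\GL_m$ is the Levi subgroup of $\Sp_{2m}$. Comparing the two decompositions gives
\begin{equation}\label{eq:see1}
V_{\Sp_{2n}}(\nu)\subset V_{\GL_{2n}}(\hnu)\iff V_{\GL_m}(\hnu^\dagger)\subset V_{\Sp_{2m}}(\nu^\dagger).
\end{equation}
Similarly, writing $\CC^{2m}=\CC^m\oplus\CC^m$ and computing $\nu^\dagger$ with $2m$ in place of $m$,
\begin{equation}\label{eq:see2}
V_{\Sp_{2n}}(\nu)\subset V_{\Sp_{2n}}(\lambda)\otimes V_{\Sp_{2n}}(\mu)\iff V_{\Sp_{2m}\times\Sp_{2m}}(\lambda^\dagger,\mu^\dagger)\subset V_{\Sp_{4m}}(\nu^\dagger).
\end{equation}

\begin{lemma}\label{lem:concat}
Let $n=n_1+n_2$ and $H=\Sp_{2n_1}\times\Sp_{2n_2}$.
\begin{itemize}
\item[(i)] If $V_H(\nu)\subset V_{\GL_{2n_1}\times\GL_{2n_2}}(\hnu)$, then $V_{\Sp_{2n}}(\nu)\subset V_{\GL_{2n}}(\hnu)$.
\item[(ii)] $H$ transfers to $\Sp_{2n}$.
\end{itemize}
\end{lemma}

\begin{proof}
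In (i), twisting by the determinant, we may assume that $\hnu$ has non-negative entries. The map $\dagger$ turns concatenation of weights into addition, and for each group its values lie in one fixed Weyl chamber. In any branching problem, the pairs of highest weights that occur form a semigroup. So the conditions on the right of \eqref{eq:see1} and \eqref{eq:see2} are stable under addition.
\end{proof}

\begin{lemma}\label{lem:GL}
Embed $\GL_n$ in $\GL_n\times\GL_n$ by $g\mapsto(g,{}^tg^{-1})$. If $V_{\GL_n}(\nu)\subset V_{\GL_n\times\GL_n}(\hnu)$, then $V_{\Sp_{2n}}(\nu)\subset V_{\GL_{2n}}(\hnu)$.
\end{lemma}

\begin{proof}
Write $\hnu=(\xi,\eta)$. We may assume that all entries of $\xi$ and $\eta$ lie in $[0,m]$. Tensoring by $\det^m$, the hypothesis becomes $V(\nu+m)\subset V(\xi)\otimes V(m-\eta)$ for $\GL_n$. Littlewood--Richardson coefficients are invariant under transposition. Hence
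$$V_{\GL_m\times\GL_m}(\delta)\subset V_{\GL_{2m}}(\gamma),\qquad\delta=(\xi',(m-\eta)'),\quad\gamma=(\nu+m)'\in\NN^{2m}.$$
Let $r(\gamma)=(\gamma_k-\gamma_{2m+1-k})_{1\leq k\leq m}$ denote restriction of weights to $\Sp_{2m}$. Belkale and Kumar \cite{BK} proved that an inclusion $V(\gamma^3)\subset V(\gamma^1)\otimes V(\gamma^2)$ for dominant weights of $\GL_{2m}$ implies $V(r(\gamma^3))\subset V(r(\gamma^1))\otimes V(r(\gamma^2))$ for $\Sp_{2m}$. Combine this with Lemma~\ref{lem:crystal}(ii), applied to $\varpi=(1^m,0^m)$ and to $r(\varpi)$. We get $V_{\GL_m}(r(\delta))\subset V_{\Sp_{2m}}(r(\gamma))$. Finally,
$$r(\delta)_k=\xi'_k+\eta'_k-n=\hnu^\dagger_k,\qquad r(\gamma)_k=\#\{i:|\nu_i|\leq m-k\}=-\nu^\dagger_{m+1-k}.$$
So $r(\gamma)$ is conjugate to $\nu^\dagger$ under the Weyl group, and \eqref{eq:see1} concludes.
\end{proof}

We now prove Theorem~\ref{th:main} for $(\Sp_{2n},\SL_{2n})$. We may replace $\SL_{2n}$ by $\GL_{2n}$. Decomposing $\CC^{2n}$ under $S$ shows that $(H,\hH)$ is a product of pairs $(\Sp_{2a},\GL_{2a})$ and $(\GL_a,\GL_a\times\GL_a)$. Apply Lemma~\ref{lem:GL} to each factor of the second kind, and then Lemma~\ref{lem:concat}(i) repeatedly.

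\subsection{The three remaining pairs}\label{sec:other}

The following asymptotic statement is the argument of \cite[\S2.2.2]{MPR2}. It holds for every $H$.

\begin{lemma}\label{lem:asym}
If $V_H(\nu)\subset V_\hH(\hnu)$, then $V_G(N\nu)\subset V_\hG(N\hnu)$ for some $N\geq1$.
\end{lemma}

\begin{proof}
In $V_G(\nu)^*\otimes V_\hG(\hnu)$, consider the tensor product of the extremal weight lines of weights $-\nu$ and $\hnu$. Let $X$ and $X_H$ be the closed cones swept out by this line under $G\times\hG$ and $H\times\hH$. The degree $N$ part of $\CC[X]$ is $V_G(N\nu)\otimes V_\hG(N\hnu)^*$, and similarly for $X_H$.

By hypothesis $X_H$ carries a non-zero $H$-invariant linear function. So it contains a closed orbit $Hy$ with $y\neq0$. The group $S$ is central in $H$ and $\hH$, so it acts on $X_H$ by scalars, and these are trivial since there is an invariant linear function. By Luna's theorem \cite{Lu}, the orbit of an $S$-fixed point under $G$ is closed as soon as its orbit under the centralizer of $S$ is closed. Hence $Gy$ is closed, and $\CC[X]$ has a $G$-invariant of positive degree.
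\end{proof}

The last three pairs in \eqref{eq:list} are saturated in the following sense. If $\nu$ and $\hnu$ agree on the intersection of $G$ with the center of $\hG$, and if $V_G(N\nu)\subset V_\hG(N\hnu)$ for some $N\geq1$, then $V_G(\nu)\subset V_\hG(\hnu)$. For $(\Spin_{2n-1},\Spin_{2n})$ this is read off the interlacing rule. For $(G_2,\Spin_7)$ and $(F_4,E_6)$ it is a computer-assisted theorem of Pasquier and Ressayre \cite{PR}.

The intersection in question lies in $H$ and is central in $\hH$. So the condition on it follows from $V_H(\nu)\subset V_\hH(\hnu)$, and Lemma~\ref{lem:asym} completes the proof of Theorem~\ref{th:main}.\qed

\subsection{The example $A_8\subset E_8$}

Let $G=E_8$ and $H=\SL_9/\mu_3$. A partition with at most nine parts and of size divisible by $3$ defines a character of $T$. If three such partitions have a non-zero Littlewood--Richardson coefficient $c_{\lambda\mu}^\nu$, then $V_{E_8}(\nu)\subset V_{E_8}(\lambda)\otimes V_{E_8}(\mu)$.

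For instance, $\lambda=\mu=(1^3)$ gives the square of the adjoint module. The partitions $\nu=(1^6)$, $(2,1^4)$, $(2^2,1^2)$, $(2^3)$ give its four non-trivial components, of dimensions $248$, $3875$, $30380$, $27000$. In general the triples obtained span a cone of the full dimension $24$, whereas those of \cite{MPR2} lie in finitely many proper subspaces.

\section{A refinement with multiplicities}\label{sec:mult}

In this section $S$ is the connected center of the standard Levi subgroup $L$, and $U$ is the unipotent radical of the standard parabolic subgroup with Levi subgroup $L$. We use two facts about the $G$-orbits in $\hG/\hB$. They are finite in number, and each contains a $T$-fixed point \cite[\S2]{Re}. If $X$ is an orbit closure, then $X$ is normal, and every section over $X$ of a globally generated line bundle extends to $\hG/\hB$. This is Brion's theorem \cite[Theorem~1]{Br}; see \cite[\S2]{MPR1}.

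\begin{proof}[Proof of Theorem~\ref{th:mult}]
View $V_L(\nu)\subset V_G(\nu)$ and $V_\hL(\hnu)\subset V_\hG(\hnu)$ as the submodules generated by the extremal vectors of weights $\nu$ and $\hnu$. It suffices to extend any $L$-equivariant map $f:V_\hL(\hnu)\to V_L(\nu)$ to a $G$-equivariant map $V_\hG(\hnu)\to V_G(\nu)$.

\emph{An estimate.} Choose a maximal compact subgroup $K$ of $G$ containing that of $T$, and $K$-invariant Hermitian norms on both modules. Write $g\in G$ as $klu$ with $k\in K$, $l\in L$, $u\in U$, and let $c\in V_\hL(\hnu)$. Since $\nu$ is dominant, $U$ fixes $f(c)$. Moreover, $lc$ is the component of $luc$ in a weight space of $S$, and these weight spaces are orthogonal. Hence
\begin{equation}\label{eq:norm}
\|gf(c)\|=\|f(lc)\|\leq\|f\|\,\|lc\|\leq\|f\|\,\|luc\|=\|f\|\,\|gc\|.
\end{equation}

\emph{A base point.} Choose a Borel subgroup $\hB\supset\hT$ for which $\hnu$ is dominant. Let $\Li^{-1}$ be the line bundle on $\hG/\hB$ whose fibers are the extremal lines in $V_\hG(\hnu)$, so that $H^0(\hG/\hB,\Li)=V_\hG(\hnu)^*$. Put $C=\hL\hB/\hB$ and $X=\overline{GC}$. The open $G$-orbit $\Omega$ of $X$ meets $C$, say at $y$.

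The stabilizer $G_y$ contains $S$ and has the same rank as $G$. A maximal torus of $G_y$ containing $S$ lies in $L$. So, moving $y$ by $L$, we may assume $T\subset G_y$. Now $G_y$ lies in a Borel subgroup of $\hG$, in which the normalizer of $T$ equals its centralizer. It follows that $G_y$ is connected, and $G_y=TR$ with $R$ unipotent. The tangent space of $\Omega^S$ at $y$ is $(\g y)^S=\mathfrak ly$, so $Ly$ is dense in $C$.

\emph{The extension.} Let $c\neq0$ lie in the fiber of $\Li^{-1}$ at $y$. The group $R$ fixes $c$. By \eqref{eq:norm}, the polynomial map $r\mapsto rf(c)$ on the affine space $R$ is bounded, hence constant. Also $T$ acts on $c$ and $f(c)$ by the same character. Therefore $gc\mapsto gf(c)$ defines a $G$-invariant section of $\Li\otimes V_G(\nu)$ over $\Omega$.

This section is bounded by \eqref{eq:norm}. Since $X$ is normal, it is regular on $X$. It then extends to $\hG/\hB$, and by complete reducibility the extension can be chosen $G$-invariant. We obtain a $G$-equivariant map $V_\hG(\hnu)\to V_G(\nu)$ that agrees with $f$ on $Lc$. As $Ly$ is dense in $C$, the set $Lc$ spans $V_\hL(\hnu)$.
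\end{proof}

\begin{remark}
The inequality does not hold in the generality of Theorem~\ref{th:main}. Take tensor products for $H=\GL_3\times\GL_3\subset\GL_6$, with $\lambda=\mu=(2,1,0;2,1,0)$ and $\nu=(3,2,1;3,2,1)$. The multiplicity is $4$ for $H$. For $\GL_6$ it is, by transposition, $c_{(4,2),(4,2)}^{(6,4,2)}=3$.
\end{remark}

\section{Short roots and tensor product decomposition}\label{sec:sharp}

\begin{theo}\label{th:sharp}
Let $G$ be simple and not simply laced. Let $H\supset T$ be a proper connected reductive subgroup having a short root, and assume that $(G,H)$ is not of type $(F_4,B_4)$. Then $H$ transfers to $G$ if and only if $G$ has type $C_n$ and $H$ corresponds to a subgroup $\Sp_{2n_1}\times\dots\times\Sp_{2n_s}\times\GL_1^{\,r}$ of $\Sp_{2n}$.
\end{theo}

\begin{proof}
The listed subgroups transfer, by Lemma~\ref{lem:concat}(ii) and the case $\GL_1\subset\SL_2$.

Suppose that $H$ contains every long root that is not orthogonal to all short roots of $H$. In types $B_n$ and $G_2$ this forces $H=G$. In type $F_4$ it forces $H$ to contain a maximal subgroup of type $B_4$. In type $C_n$ it says that $\pm e_i\pm e_j$ can be a root of $H$ only if $2e_i$ and $2e_j$ are, so $H$ is in the list.

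It remains to treat the case where $H$ has a short root $\beta$, and some long root $\gamma$ with $(\beta,\gamma)\neq0$ is not a root of $H$. The roots of $G$ in the plane of $\beta$ and $\gamma$ form a system $\Psi$ of type $B_2$ or $G_2$. Let $G_0$ and $H_0$ be the Levi subgroups of $G$ and $H$ whose roots are those lying in $\Psi$. Put $\lambda_0=\beta$ in type $B_2$, and $\lambda_0=\gamma$ in type $G_2$. We start from the rank two failures of saturation (see \cite{KM}):
$$5\otimes5=1+10+14\quad(B_2),\qquad14\otimes14=1+14+27+77+77'\quad(G_2).$$
They show that $V_{G_0}(\beta)\not\subset V_{G_0}(\lambda_0)\otimes V_{G_0}(-\lambda_0)$.

On the other hand, the roots of $H_0$ form a proper closed subsystem of $\Psi$ containing $\beta$. So those different from $\pm\beta$ are orthogonal to $\beta$. The algebra $\mathfrak{sl}_2$ attached to $\beta$ is then an ideal of ${\rm Lie}(H_0)$, isomorphic to $V_{H_0}(\beta)$. It acts faithfully on $V_{H_0}(\lambda_0)$. Hence $V_{H_0}(\beta)\subset V_{H_0}(\lambda_0)\otimes V_{H_0}(-\lambda_0)$.

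Choose $\zeta\in X(T)$ orthogonal to $\Psi$ and to no other root, and replace it by a large multiple. Put $\lambda=\lambda_0+\zeta$, $\mu=-\lambda_0+\zeta$ and $\nu=\beta+2\zeta$. In $V_G(\lambda)\otimes V_G(\mu)$, the sum of the weight spaces on which $(\cdot,\zeta)$ is maximal is $V_{G_0}(\lambda)\otimes V_{G_0}(\mu)$, and this maximum is $(\nu,\zeta)$. That subspace is killed by the roots that are positive on $\zeta$. So the multiplicity attached to $(\lambda,\mu,\nu)$ is the same for $G$ and $G_0$, and likewise for $H$ and $H_0$. It vanishes for $G$ but not for $H$.
\end{proof}

We do not know whether $\Spin_9$ transfers to $F_4$.

\section{Appendix}

We record the form of the tensor product rule used above.

\begin{lemma}\label{lem:crystal}
Let $K$ be a connected reductive group with simple roots $\alpha_i$, and let $\lambda$ be a dominant weight.
\begin{itemize}
\item[(i)] For dominant $\mu$ and $\nu$, the multiplicity of $V_K(\nu)$ in $V_K(\lambda)\otimes V_K(\mu)$ is the number of elements $b$ of weight $\nu-\mu$ in the crystal of $V_K(\lambda)$ such that $\varepsilon_i(b)\leq\langle\mu,\alpha_i^\vee\rangle$ for all $i$.
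\item[(ii)] Let $\varpi$ be dominant, let $L$ be the Levi subgroup whose roots are those orthogonal to $\varpi$, and let $\delta$ be dominant for $L$. For large $N$,
$$[V_K(\lambda):V_L(\delta)]=[V_K(\lambda)\otimes V_K(N\varpi):V_K(\delta+N\varpi)].$$
\end{itemize}
\end{lemma}

\begin{proof}
Assertion (i) is Kashiwara's rule \cite{Ka}. For $\mu=N\varpi$ with $N$ large, its conditions reduce to $\varepsilon_i(b)=0$ for the simple roots of $L$. They single out the highest weight elements for $L$, which gives (ii).
\end{proof}

\end{document}
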